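\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\clB}{\overline{\mathcal{B}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\title{Failure of stochastic homogenization for a Hele-Shaw problem\\ in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

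\begin{document}
\maketitle

\begin{abstract}
We study a Hele-Shaw problem with interior and free boundary oscillation that is known to homogenize in one-dimensional stationary ergodic media. We prove that homogenization can fail in every dimension $d\geq 2$, even if the medium is smooth, isotropic and polynomially mixing. Either kind of oscillation causes the failure by itself. Almost surely, the free boundary moves at bounded speed along one deterministic sequence of scales, and faster than a prescribed large speed along another.
\end{abstract}

\medskip
\noindent{\bf Keywords:} Hele-Shaw type flow, stochastic homogenization, counterexample, viscosity solutions

\medskip
\noindent{\bf AMS Subject Classification (2020):} 35B27, 35R35, 35R60, 76D27

\section{Introduction}

The motion of a viscous fluid in a thin gap \cite{HS} is the prototype of an interface driven by a pressure. With a source term added, the same equations describe the growth of an incompressible tissue \cite{PQV}. Porous materials and tissues are far from uniform, and a basic question is whether an interface in a random medium obeys a deterministic law on large scales.

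We address this question for the problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&-\nabla\cdot\big(A(x/\eps)\nabla p_\eps\big)=F(x/\eps) &&\quad\text{in }\{p_\eps>0\},\\
&\partial_t p_\eps=B(x/\eps)|\nabla p_\eps|^2+G(x/\eps)|\nabla p_\eps| &&\quad\text{on }\partial\{p_\eps>0\},
\end{aligned}
\right.
\end{equation}
posed in $\R^d\times(0,\infty)$ with a bounded open initial set $\Omega_0$. The coefficients are stationary random fields, $A$ is uniformly elliptic, and $B$ and $F$ are uniformly positive. The free boundary has normal velocity $B|\nabla p_\eps|+G$.

For $d=1$, Turanova and Zhang \cite[Theorem 1.6]{TZ1} proved that \eqref{main} homogenizes in every sufficiently regular stationary ergodic medium in which $G$ is either uniformly positive or identically zero. They then developed a well-posedness theory in all dimensions \cite{TZ2}. This raises the question of whether their homogenization theorem also holds for $d\geq2$.

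We show that it does not. Our examples are of two types, and each has only one nonconstant coefficient:
\begin{itemize}
\item \emph{Type (G), oscillation on the free boundary only:} $A\equiv I$, $B\equiv F\equiv1$, and $G\geq 1$ is random.
\item \emph{Type (A), oscillation in the interior only:} $B\equiv F\equiv G\equiv 1$, and the matrix $A$ is random.
\end{itemize}
The media satisfy Assumption \ref{A.medium} below, which says that they are smooth, stationary, isotropic and polynomially mixing. Solutions are understood in the viscosity sense (Definition \ref{D.visc}).

\begin{theorem}[Failure of homogenization]\label{T.fail}
Let $d\geq2$ and $R,T>0$. There is a medium of type (G), and there is a medium of type (A), satisfying Assumption \ref{A.medium} and having the following property almost surely. For every nonempty open set $\Omega_0\subseteq\calB_R$ and every $t\in(0,T]$ there is a deterministic ball $E$ such that any solutions $p_\eps$ of \eqref{main} with initial set $\Omega_0$ satisfy
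\[
\liminf_{\eps\to0}\,\sup_E p_\eps(\cdot,t)=0<\limsup_{\eps\to0}\,\inf_E p_\eps(\cdot,t).
\]
Moreover, for $x\in E$ and any measurable choice of solutions, $p_\eps(x,t)$ does not converge in law.
\end{theorem}

Theorem \ref{T.fail} follows from a more precise statement. Its point is that $C_0$ does not depend on $K$.

\begin{theorem}[Fast and slow scales]\label{T.scales}
Let $d\geq 2$. There is $C_0=C_0(d)$ with the following property. For every $K\geq1$ and for each of the types (G) and (A), there are a medium of that type satisfying Assumption \ref{A.medium} and deterministic sequences $\eps_j^+,\eps_j^-\to0$ such that, almost surely, the following hold for all $R,t>0$, all nonempty open $\Omega_0\subseteq\calB_R$, and all solutions of \eqref{main} with initial set $\Omega_0$.
\begin{enumerate}[(i)]
\item\label{i.fast} For each compact set $E\subseteq\{x:\dist(x,\Omega_0)<Kt\}$ there is a deterministic $c_E>0$ such that $p_{\eps_j^+}(\cdot,t)\geq c_E$ on $E$ for all large $j$.
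\item\label{i.slow} For all large $j$, we have $p_{\eps_j^-}(x,t)=0$ whenever $|x|\geq(1+R)e^{C_0t}-1$.
\end{enumerate}
\end{theorem}

The other case treated in \cite{TZ1} is $G\equiv0$. For scalar $A$ it has the opposite answer. This is a short adaptation of the obstacle problem method of \cite{Rod,KM}, and we include it to show the role of $G$. It concerns the weak solutions defined in Section \ref{ss.G0}.

\begin{proposition}[Homogenization when $G\equiv 0$]\label{P.G0}
Let $d\geq2$, $G\equiv0$ and $A=aI$, where $(a,B,F)$ is stationary ergodic with values in a compact subset of $(0,\infty)^3$. Let $\overline A$ be the homogenized matrix of $a$. Almost surely, for every bounded open initial set, weak solutions of \eqref{main} converge to the unique weak solution of
\[
-\nabla\cdot(\overline A\nabla p)=\bbE[F]\ \text{ in }\{p>0\},\qquad \bbE[a/B]\,\partial_tp=\overline A\nabla p\cdot\nabla p\ \text{ on }\partial\{p>0\}.
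\]
More precisely, at each time the densities converge in $L^1_{\rm loc}$, and the time integrals of the pressures converge locally uniformly.
\end{proposition}

Two features of Theorem \ref{T.fail} deserve comment. First, each part of \eqref{main} homogenizes by itself in all stationary ergodic media. This is true of the elliptic equation \cite{JKO}, of the velocity law $B|\nabla p|$ for the Laplacian \cite{KM}, and of the velocity law $G$ \cite{Sou,RT}. Second, the right-hand side of the free boundary condition is convex in $\nabla p$. For type (A) it does not even depend on $x$.

We now describe the mechanism informally. After the rescaling $u(x,t)=\eps^{-1}p_\eps(\eps x,\eps t)$, the source has size $\eps$. One therefore expects it to have no effect on the effective velocity, and it is absent from the cell problem of \cite{TZ1}. For $d\geq2$, however, the geometry of the free boundary can amplify it.

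We build a long tube with a core of width $w\gg1$, in which the front is forced to have a reentrant corner on the axis. The source creates a pressure of order $\eps w^2$ in the core. This pressure vanishes no faster than $r^{2/3}$ at distance $r$ from the corner, so its slope at unit distance is at least of order $\eps w^{4/3}$. If $\eps w^{4/3}\gg1$, the front runs quickly along the tube.

The ambient pressure, whose slope is of order one, might seem to trigger the same effect for every $\eps$. But a front that runs ahead along the tube forms a narrow cone, and harmonic functions decay like a high power toward the tip of such a cone. The core is thus shielded from the ambient pressure, and the tube is switched off once $\eps$ is small enough. A medium containing tubes of widely separated sizes then alternates between fast and slow behavior as $\eps\to0$.

The main difficulty is to prove an upper bound on the speed that is independent both of the contrast in the cores and of the number of tube sizes. We do this by delaying a planar barrier inside each tube. Since the barrier is never advanced, one bound for the ambient pressure serves all the tubes, and no errors accumulate.

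\subsection{Notation}

The open spatial ball of center $x$ and radius $r$ is $\calB_r(x)$, and $\calB_r:=\calB_r(0)$. The slice of a space-time set $\Sigma$ at time $t$ is $\Sigma(t)$. The upper and lower semicontinuous envelopes of a function $p$ are $p^\#$ and $p_\#$. We write $\langle y\rangle:=\sqrt{1+|y|^2}$.

Given $K$ as in Theorem \ref{T.scales}, we fix an integer
\[
v\geq 2\sqrt d\,K.
\]
The letters $C,c$ denote positive constants that depend only on $d$, while $C_v,c_v$ may also depend on $v$. They may change from line to line. They never depend on $\eps$, on the sizes of the tubes, or on the solution.

\subsection{Assumptions}

The following properties will be verified for the media that we construct.

\begin{assumption}[Properties of the medium]\label{A.medium}
\ 
\begin{enumerate}[(i)]
\item The fields $A,B,F,G$ are smooth, with deterministic bounds on them and on each of their derivatives. The matrix $A$ is symmetric, and $A,B,F,G$ have deterministic positive lower bounds.
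\item For every $y\in\R^d$ and every orthogonal matrix $O$, the field $(O^TAO,B,F,G)(y+O\,\cdot\,)$ has the same law as $(A,B,F,G)$.
\item\label{i.mix} Let $U,U'\subseteq\R^d$ have diameters at most $s$ and be at distance at least $r$. If the events $\mathcal E,\mathcal E'$ are determined by the coefficients in $U$ and $U'$ respectively, then
\[
|\bbP[\mathcal E\cap \mathcal E']-\bbP[\mathcal E]\,\bbP[\mathcal E']|\leq C(1+s)^d\,r^{-1/32}.
\]
\end{enumerate}
\end{assumption}

Property \ref{i.mix} implies ergodicity. We have not tried to optimize its exponent.

\subsection{Literature review}

Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{Kim03}, who also proved periodic homogenization for several velocity laws and obtained error estimates \cite{Kim07,Kim08,Kim09}. Po\v{z}\'ar \cite{Po15} treated media that are periodic in space and time.

In random media with $d\geq2$, the results we know of use the reduction to an obstacle problem \cite{EJ}. They include the homogenization theorem of Kim and Mellet \cite{KM}, the long-time asymptotics of Po\v{z}\'ar \cite{Po11}, and the work of Guillen and Kim on perforated domains \cite{GK}. Homogenization in random media without this variational structure is listed as an open problem in \cite[Section 1]{Po15}. For \eqref{main}, the answer is positive when $d=1$ by \cite{TZ1}, and negative when $d\geq2$ by Theorem \ref{T.fail}.

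\begin{remark}
Ziliotto \cite{Zil} found the first counterexample to stochastic homogenization of coercive Hamilton--Jacobi equations. It was extended in \cite{FS,FFZ} and recently in \cite{Jin}. We borrow from these works the idea of placing long thin structures at a sparse sequence of scales. Their examples rest on a saddle point of the Hamiltonian, or of an effective Hamiltonian in the case of \cite{Jin}, and on two competing families of structures. Here there is only one family, and the same tube is fast or slow depending on $\eps$.
\end{remark}

\begin{remark}
In a sufficiently narrow cone, a bounded source dominates the harmonic functions that vanish on the boundary. This is the obstruction to the boundary Harnack principle with a right-hand side identified by Allen and Shahgholian \cite{AS}. For the behavior of corners in the classical Hele-Shaw flow, see \cite{KLV}. Our construction also uses two standard devices: coefficients obtained from a random change of variables (compare \cite{BLL}), and Matheron's dead leaves model (see \cite{BGR}).
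\end{remark}

\begin{remark}
The proof needs $F>0$, $G>0$ and a large contrast. It does not decide the question for media of small contrast, or for flows with $F\equiv0$ that are driven by injection through a fixed boundary.
\end{remark}

\subsection{Outline}

Section \ref{S.visc} contains the definition of solutions and three barrier lemmas. The medium is constructed in Section \ref{S.medium}. The two parts of Theorem \ref{T.scales} are proved in Sections \ref{S.fast} and \ref{S.slow}. In Section \ref{S.end} we deduce Theorem \ref{T.fail} and prove Proposition \ref{P.G0}.

\section{Viscosity solutions and barriers}\label{S.visc}

We first fix the notion of solution (Section \ref{ss.def}) and pass to microscopic variables (Section \ref{ss.micro}). We then prove the comparison statements used in the rest of the paper (Section \ref{ss.bar}).

\subsection{Viscosity solutions}\label{ss.def}

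For a test function $\phi\in C^{2,1}_{x,t}$, put
\[
\mathcal L\phi:=-\nabla\cdot(A(x/\eps)\nabla\phi)-F(x/\eps),\qquad
\mathcal H\phi:=\phi_t-B(x/\eps)|\nabla\phi|^2-G(x/\eps)|\nabla\phi|.
\]

\begin{definition}[Viscosity solution]\label{D.visc}
Let $p:\R^d\times[0,\infty)\to[0,\infty)$, and let $\Sigma$ be the closure of $\{p>0\}$.
\begin{enumerate}[(i)]
\item An upper semicontinuous $p$ is a \emph{subsolution} if the following hold for each $t_0>0$. The set $\Sigma\cap\{t\leq t_0\}$ is compact and lies in the closure of $\Sigma\cap\{t<t_0\}$. If $p-\phi$ has a local maximum relative to $\Sigma\cap\{t\leq t_0\}$ at $(x_0,t_0)\in\Sigma$, then at this point
\[
\mathcal L\phi\leq0,\qquad\text{or}\qquad p=0\ \text{ and }\ (\nabla\phi=0\text{ or }\mathcal H\phi\leq0).
\]
\item A lower semicontinuous $p$ is a \emph{supersolution} if the sets $\{p(\cdot,t)>0\}$ are nondecreasing and the following holds for each $t_0>0$. If $p-\phi$ has a local minimum relative to $\{t\leq t_0\}$ at $(x_0,t_0)$, then at this point
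\[
\mathcal L\phi\geq0,\qquad\text{or}\qquad p=0\ \text{ and }\ (\nabla\phi=0\text{ or }\mathcal H\phi\geq0).
\]
\item We call $p$ a \emph{solution with initial set $\Omega_0$} if $p^\#$ is a subsolution, $p_\#$ is a supersolution, $\Sigma(0)\subseteq\overline{\Omega_0}$, and $p_\#(\cdot,0)>0$ in $\Omega_0$.
\end{enumerate}
\end{definition}

\begin{remark}
This is the definition of \cite[Section 2]{Po15}, written for \eqref{main}; compare \cite[Definition 2.5]{TZ2}. The conditions on the supports exclude holes that close or open instantaneously. Solutions are obtained by Perron's method as in \cite{Kim03,Po15}. Our media also fall under the existence theorem for viscosity flows \cite[Theorem 1.2]{TZ2}, by \cite[Lemmas 2.10, 2.11 and Remark 2.12]{TZ2}. We use neither uniqueness nor a general comparison principle. The definition enters the proofs only through the monotonicity and compactness of supports and the lemmas of Section \ref{ss.bar}.
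\end{remark}

\subsection{Microscopic variables}\label{ss.micro}

In both types of media we will have $B\equiv F\equiv 1$ and
\begin{equation}\label{defA}
A\circ\Theta=\frac{D\Theta\,D\Theta^T}{\det D\Theta},\qquad G\circ\Theta=G,
\end{equation}
for a smooth diffeomorphism $\Theta$ of $\R^d$. For type (G), $\Theta$ is the identity. Writing $J:=(D\Theta)^{-T}$ and $f:=\det D\Theta$, we will also have
\begin{equation}\label{bounds}
\tfrac12\leq f\leq\tfrac32,\qquad |J|+|J^{-1}|\leq C_v,\qquad 1\leq G\leq C_v.
\end{equation}
The substitution
\begin{equation}\label{defu}
u(x,t):=\eps^{-1}p_\eps(\eps\Theta(x),\eps t)
\end{equation}
transforms \eqref{main} into
\begin{equation}\label{micro}
\left\{
\begin{aligned}
&-\Delta u=\eps f(x) &&\quad\text{in }\{u>0\},\\
&u_t=|J(x)\nabla u|^2+G(x)|J(x)\nabla u| &&\quad\text{on }\partial\{u>0\}.
\end{aligned}
\right.
\end{equation}
It preserves subsolutions and supersolutions, because it can be applied to the test functions.

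For a supersolution $u$, we say that $x$ is \emph{wet} at time $t$ if $u(x,t)>0$. A wet point stays wet. For a subsolution with support $\Sigma$, we say that a set is \emph{dry} at time $t$ if it does not meet $\Sigma(t)$.

\subsection{Barriers}\label{ss.bar}

In this subsection we consider \eqref{micro} under the bounds \eqref{bounds}.

\begin{lemma}[Comparison at a fixed time]\label{L.ell}
Let $t>0$ and let $U\subseteq\R^d$ be open and bounded.
\begin{enumerate}[(i)]
\item\label{i.ellsub} Let $u$ be a subsolution, and let $\phi\in C^2(\overline U)$ satisfy $\phi\geq0$ and $-\Delta\phi\geq2\eps$ on $\Sigma(t)\cap\overline U$. If $u(\cdot,t)\leq\phi$ on $\Sigma(t)\cap\partial U$, then $u(\cdot,t)\leq\phi$ on $\Sigma(t)\cap\overline U$.
\item\label{i.ellsup} Let $u$ be a supersolution, and let $U$ be wet at time $t$. If $\phi\in C(\overline U)\cap C^2(U)$ satisfies $-\Delta\phi<\eps/2$ in $U$ and $\phi\leq0$ on $\partial U$, then $u(\cdot,t)\geq\phi$ in $U$.
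\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \ref{i.ellsub} fails. Let $(x_k,s_k)$ maximize $u(x,s)-\phi(x)-k(t-s)$ over $\Sigma\cap(\overline U\times[0,t])$. Along a subsequence as $k\to\infty$, these points converge to $(x_*,t)$, where $x_*\in U$ is a point of positive maximum of $u(\cdot,t)-\phi$ on $\Sigma(t)\cap\overline U$. Since $\phi(x_*)\geq0$, we have $u(x_k,s_k)>0$ for large $k$. Hence $-\Delta\phi(x_k)\leq3\eps/2$, which contradicts $-\Delta\phi(x_*)\geq2\eps$.

If \ref{i.ellsup} fails, we minimize $u(x,s)-\phi(x)+k(t-s)$ over $\overline U\times[0,t]$. The minimum points accumulate in $U\times\{t\}$, so $u$ is positive at them for large $k$. There $-\Delta\phi\geq\eps/2$, a contradiction.
\end{proof}

The two terms in the velocity give two ways for the wet set to grow.

\begin{lemma}[Spreading]\label{L.spread}
Let $u$ be a supersolution and let $0\leq t_1<t_2$.
\begin{enumerate}[(i)]
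\item\label{i.path} Let $\gamma:[t_1,t_2]\to\R^d$ be a smooth path with $|D\Theta(\gamma)\dot\gamma|<G(\gamma)$. If $\gamma(t_1)$ is wet at time $t_1$, then $\gamma(t_2)$ is wet at time $t_2$. In particular,
\begin{equation}\label{rough}
\text{if $x$ is wet at time $t$, then every $y$ is wet at time $t+C_v|x-y|$.}
\end{equation}
\item\label{i.push} Let $\Lambda>1$, and suppose that $u\geq P$ on $\clB_1(b)\times[t_1,t_2]$. If $P(t_2-t_1)\geq C_v\Lambda^{d+2}$, then $\calB_\Lambda(b)$ is wet at time $t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we construct a smooth function $\phi$ such that $\{\phi\geq0\}$ is compact, $\phi<u$ at time $t_1$, $-\Delta\phi<\eps/2$, and
\begin{equation}\label{strict}
\nabla\phi\neq0\quad\text{and}\quad\phi_t<|J\nabla\phi|^2+G|J\nabla\phi|\qquad\text{on }\{\phi=0\}.
\end{equation}

For \ref{i.path}, take $\phi=\delta(\delta^2-|x-\gamma(t)|^2)$ with $\delta>0$ small. Then \eqref{strict} holds because $\phi_t=-\dot\gamma\cdot\nabla\phi=-(D\Theta\,\dot\gamma)\cdot J\nabla\phi$.

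For \ref{i.push}, we work in $\{|x-b|\geq1/2\}$ and take
\[
\phi=2^{-d}P\big(|x-b|^{-d}-r(t)^{-d}\big),
\]
where $r$ is affine, $r(t_1)=1$ and $r(t_2)=\Lambda$. Then $\Delta\phi>0$, and $\phi<P\leq u$ for $|x-b|\leq1$. On $\{\phi=0\}$ we have $\phi_t=\dot r|\nabla\phi|$ and $|\nabla\phi|\geq2^{-d}P\Lambda^{-d-1}$. Thus \eqref{strict} follows from \eqref{bounds} and the hypothesis on $P$.

It remains to show that $\phi<u$ up to time $t_2$. Otherwise the compact set $\{u\leq\phi\}$ has a first time $t_0>t_1$. Let $x_0$ minimize $(u-\phi)(\cdot,t_0)$. Then $u-\phi$ has a local minimum relative to $\{t\leq t_0\}$ at $(x_0,t_0)$. If $\phi(x_0,t_0)>0$, then $x_0$ was wet shortly before $t_0$, so $u(x_0,t_0)>0$. This contradicts $-\Delta\phi<\eps/2$. In the remaining case $u=\phi=0$ at $(x_0,t_0)$, and \eqref{strict} excludes the other alternatives in the definition.
\end{proof}

For subsolutions, we bound the speed at which the support can enter a dry ball.

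\begin{lemma}[Dry balls]\label{L.dry}
Let $u$ be a subsolution, let $t_0>0$, and let $x_0\in\Sigma(t_0)$.
\begin{enumerate}[(i)]
\item\label{i.touch} Let $b(t)\in\R^d$ and $\rho(t)>0$ be smooth, with $x_0=b(t_0)-\rho(t_0)\nu$ for a unit vector $\nu$. Suppose that, for all $t\leq t_0$ close to $t_0$, the ball $\calB_{\rho(t)}(b(t))$ is dry at time $t$ and $u(\cdot,t)\leq P$ on $\clB_{2\rho(t)}(b(t))$. Then, at time $t_0$,
\[
\dot b\cdot\nu-\dot\rho\leq C\Big(\frac P\rho+\eps\rho\Big)|J(x_0)\nu|^2+G(x_0)|J(x_0)\nu|.
\]
\item\label{i.shrink} Suppose that $J=I$ and $G=1$ on $\clB_\rho(x_0)$, that this closed ball is dry at a time $t_1<t_0$, and that $u\leq P$ on $\clB_{2\rho}(x_0)\times(t_1,t_0]$. Then
\[
\frac{\rho}{t_0-t_1}\leq C\Big(1+\frac P\rho+\eps\rho\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{i.touch}, let $Q:=2P+2^{d+3}\eps\rho(t_0)^2$ and
\[
\phi(x,t):=Q\big(1-\rho(t)^d|x-b(t)|^{-d}\big),
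\]
modified near $b(t)$ so as to be smooth. For $t$ close to $t_0$ and $\rho\leq|x-b|\leq2\rho$, we have $\phi\geq0$ and
\[
-\Delta\phi=2dQ\rho^d|x-b|^{-d-2}\geq2\eps.
\]
Also $\phi\geq P$ where $|x-b|=2\rho$. By Lemma \ref{L.ell}\ref{i.ellsub}, $u\leq\phi$ on $\Sigma\cap\{t\leq t_0\}$ near $(x_0,t_0)$, and both functions vanish at this point. There $\nabla\phi=-s\nu$ and $\phi_t=s(\dot b\cdot\nu-\dot\rho)$, with $s=dQ/\rho$. The subsolution property gives the claim.

For \ref{i.shrink}, shrink the radius of $\clB_\rho(x_0)$ linearly from $\rho$ at time $t_1$ to $\rho/2$ at time $t_0$. There is a first time in $(t_1,t_0]$ at which the closed ball meets $\Sigma$. The open ball is still dry at that time, by the condition on the support in Definition \ref{D.visc}. Now apply \ref{i.touch} at a point of contact.
\end{proof}

\section{The random medium}\label{S.medium}

We define the coefficients in one tube (Section \ref{ss.tube}) and then distribute tubes of many sizes at random (Section \ref{ss.random}). The two types are treated together by setting
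\[
(N,M):=(2,\,3v)\ \text{ for type (G)},\qquad (N,M):=(2v+1,\,1)\ \text{ for type (A)}.
\]

\subsection{A single tube}\label{ss.tube}

Fix once and for all an even function $\eta\in C_c^\infty((-2,2))$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$. Fix also a smooth $1$-periodic function $g$ with
\[
1\leq g\leq M,\qquad g(0)=M,\qquad g=1\ \text{ on }[1/4,3/4].
\]

The \emph{size} of a tube is an even integer $n$. We always assume that $n$ exceeds a sufficiently large constant $C_v$. Put
\begin{equation}\label{scales}
w:=n^{12},\qquad W:=n^{13},\qquad\ell:=n^{14},\qquad L:=n^{16},\qquad h:=\ell/2-20W.
\end{equation}
Given a center and a direction, choose orthonormal coordinates $x=(x',z)\in\R^{d-1}\times\R$ in which the center is the origin and the direction is $e_d$. We write $x_1$ for the first component of $x'$. The \emph{axis} $S$ and the \emph{tube} $\calT$ are
\[
S:=\{0\}\times[-h,h],\qquad \calT:=\{\sd\leq4W\},\qquad\text{where }\sd(x):=\dist(x,S).
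\]
For $k=1,2$ define
\[
\chi_k(x):=\eta\Big(\frac{|x'|}{kw}\Big)\,\eta\Big(\frac{(|z|-h+4W)_+}{kW}\Big).
\]
Then $\chi_2$ is supported in $\{\sd<4w\}$ and equals $1$ near the support of $\chi_1$. The function $\chi_1$ equals $1$ on the \emph{core} $\{|x'|\leq w,\ |z|\leq h-3W\}$. Let
\[
\xi(x):=z-N\langle x'\rangle\chi_1(x).
\]
Each derivative of $\xi$ of positive order is bounded uniformly in $n$. In particular, $|\nabla\xi|\leq CN$ and $|\partial_z\xi-1|\leq CN/n\leq1/2$. In the core, the sublevel sets of $\xi$ have a reentrant conical corner on the axis, rounded off at unit scale.

We define
\begin{align*}
\text{type (G):}&\qquad \Theta(x):=x, &&G:=1+\chi_1\,(g(\xi)-1),\\
\text{type (A):}&\qquad \Theta(x):=(x',\xi(x)), &&G:=1.
\end{align*}
In both cases $\Theta$ is a diffeomorphism and \eqref{bounds} holds. Outside the support of $\chi_1$ we have $\Theta(x)=x$ and $G=1$. Thus $\Theta$ maps $\calT$ onto itself, and it moves points by at most $3Nw\leq W$. For type (G), the core consists of conical layers that are alternately fast and slow.

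The next lemma provides a function whose level sets can be used as barriers in the core. What matters is that the constant in \eqref{key} does not depend on $v$.

\begin{lemma}[Adapted coordinate]\label{L.zeta}
There is a smooth function $\zeta$, equal to $z$ on $\{\sd\geq4w\}$, such that
\[
|\zeta-z|\leq4Nw,\qquad c_v\leq|\nabla\zeta|\leq C_v,\qquad|D^2\zeta|\leq C_v,
\]
and
\begin{equation}\label{key}
G\,|J\nabla\zeta|\leq C\qquad\text{in }\calT.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar g:=(\int_0^1g^{-1})^{-1}\in[1,2]$ and $\theta(s):=\int_0^s(\bar g/g-1)$. Then $\theta$ is $1$-periodic and $|\theta|\leq1$. Put $\zeta:=\xi+\chi_2\,\theta(\xi)$. The bound on $\zeta-z$ and the upper bounds on the derivatives are immediate.

On the support of $\chi_1$ we have $\nabla\zeta=\bar g\,\nabla\xi/g(\xi)$ and $G\leq g(\xi)$. Hence $\partial_z\zeta\geq1/(2M)$ and $G|J\nabla\zeta|\leq2|J\nabla\xi|$. For type (A), $J\nabla\xi=e_d$. For type (G), $|J\nabla\xi|=|\nabla\xi|\leq C$ because $N=2$.

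Elsewhere $G=1$, $J=I$, and
\[
\nabla\zeta=\big(1-\chi_2+\chi_2\,\bar g/g(z)\big)e_d+\theta(z)\nabla\chi_2.
\]
Since $|\nabla\chi_2|\leq C/w$, this gives $1/(2M)\leq|\nabla\zeta|\leq3$.
\end{proof}

\subsection{Random networks of tubes}\label{ss.random}

We first arrange tubes of size $n$ along the edges of the lattice $\ell\mathbb Z^d$. For $e=\pm e_i$ let $e^*:=\pm e_{i+1}$, with indices taken modulo $d$. To the oriented edge from a vertex $y$ to $y+\ell e$, we attach the tube with direction $e$ and center $y+\frac\ell2e+5We^*$. We call this family the \emph{network} of size $n$.

The tubes of a network have diameter less than $\ell$ and are disjoint. Indeed, the two axes belonging to one edge are at distance $10W$. Moreover, after a piece of length $20W$ is removed from both ends of every edge, distinct edges are at distance at least $20W$, and each tube lies within $9W$ of its shortened edge.

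Let $n_1\geq C_v$ be even and let $n_{j+1}:=n_j^3$. We write $w_j,W_j,\ell_j,L_j$ for the numbers \eqref{scales} with $n=n_j$, and we set
\begin{equation}\label{defeps}
\eps_j^+:=n_j^{-15},\qquad\eps_j^-:=n_j^{-27}.
\end{equation}

For $j\geq1$, take independent Poisson processes on $\R^d\times O(d)\times[0,j]$ with intensities $L_j^{-d}\,dy\,dO\,d\mu$, where $dO$ is the Haar probability measure. A point $(y,O,\mu)$ of the $j$-th process defines a \emph{patch} $\calB_{L_j}(y)$ of \emph{level} $j$ and \emph{mark} $\mu$. We move the network of size $n_j$ by the map $x\mapsto y+Ox$. The resulting tubes that lie inside the patch are the tubes of this patch, and they have level $j$.

A tube is \emph{retained} if it meets neither a tube of higher level nor a patch of its own level with a smaller mark than its own patch. Almost surely the marks are distinct, and then the retained tubes are pairwise disjoint. In each retained tube we define $\Theta$ and $G$ as in Section \ref{ss.tube}. Everywhere else we put $\Theta(x)=x$ and $G=1$. Finally, we define $A$ by \eqref{defA} and set $B\equiv F\equiv1$.

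\begin{lemma}[Properties of the medium]\label{L.medium}
This medium satisfies Assumption \ref{A.medium}. Moreover, almost surely, the following hold for all large $j$.
\begin{enumerate}[(i)]
\item\label{i.nohigh} No tube of level greater than $j$ meets $\calB_{W_{j+1}}$.
\item\label{i.net} There is a rigid image of the network of size $n_j$ such that all of its tubes that lie in $\calB_{j/\eps_j^+}$ are retained.
\end{enumerate}
\end{lemma}

\begin{proof}
A patch of level $k$ has at most $C(L_k/\ell_k)^d$ tubes. For each of them, the translations that make it meet a given ball of radius $W_k$ have measure at most $C\ell_kW_k^{d-1}$. The expected number of tubes of level $k$ meeting this ball is therefore at most $Ck\,n_k^{1-d}\leq Cn_k^{-1/2}$. Summing over $k>j$ gives, for $j\geq0$ and $x\in\R^d$,
\begin{equation}\label{rare}
\bbP\big[\text{a tube of level greater than $j$ meets }\calB_{W_{j+1}}(x)\big]\leq Cn_{j+1}^{-1/2}.
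\end{equation}
The Borel--Cantelli lemma gives \ref{i.nohigh}. It follows that the tubes are locally finite, so the coefficients are smooth with deterministic bounds. Their law is invariant under rigid motions because this is true of the Poisson processes.

Let $r:=j/\eps_j^+=jL_j/n_j$. With probability at least $1-e^{-cj}$, some patch of level $j$ meets $\calB_r$. Given this event, the center of the patch with the smallest mark among those meeting $\calB_r$ is uniformly distributed in $\calB_{L_j+r}$. So that patch contains $\calB_r$ with probability at least $1-Cj/n_j$. If it does, and if \ref{i.nohigh} holds, then all of its tubes that lie in $\calB_r$ are retained. The Borel--Cantelli lemma gives \ref{i.net}.

It remains to check Assumption \ref{A.medium}\ref{i.mix}. Given $U,U',s,r$ as there, let $j\geq0$ be the least integer with $r\leq4L_{j+1}$. Consider the truncated medium built from levels $1,\dots,j$ only; it is constant if $j=0$. Its restriction to $U$ depends only on patches centered within $2L_j$ of $U$. Hence its restrictions to $U$ and $U'$ are independent. It agrees with the full medium on $U\cup U'$ unless a tube of level greater than $j$ comes within $W_{j+1}$ of this set. By \eqref{rare}, that event has probability at most
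\[
C(1+s)^dn_{j+1}^{-1/2}\leq C(1+s)^dr^{-1/32}.\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{rare} with $j=0$, the volume fraction on which $(A,G)\neq(I,1)$ can be made arbitrarily small by increasing $n_1$.
\end{remark}

From now on we fix a realization for which the conclusions of Lemma \ref{L.medium} hold. The rest of the proof of Theorem \ref{T.scales} is deterministic.

\section{Fast propagation}\label{S.fast}

In this section we show that the source drives the front through a tube at speed $v$ when $\eps$ is matched to the size of the tube. We then follow the edges of the network.

\subsection{Crossing a tube}

\begin{proposition}[Fast crossing]\label{P.cross}
Consider a retained tube of size $n$, and let $u$ be a supersolution of \eqref{micro} with $\eps=n^{-15}$. If the endpoint $(0,-h)$ of the axis is wet at time $s_0$, then the endpoint $(0,h)$ is wet at time $s_0+\ell/v+C_vW$.
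\end{proposition}

\begin{proof}
Let $k_0:=-h+4W$ and $k_1:=h-4W$. For integers $k\in[k_0,k_1]$ let $o_k:=(0,k+N)$, which is the point of the axis where $\xi=k$. By \eqref{rough}, all $o_k$ with $k\leq k_0+W$ are wet at a time $s_1=s_0+C_vW$. We claim that
\begin{equation}\label{ind}
o_k\text{ is wet at time }t_k:=s_1+(k-k_0)/v\qquad\text{for }k_0\leq k\leq k_1.
\end{equation}
The proposition follows from the case $k=k_1$ and \eqref{rough}. We argue by induction, assuming \eqref{ind} for all $k\leq m$, where $k_0+W\leq m<k_1$.

\medskip
\noindent{\bf Step 1.} We show that the wet set at time $t_m$ contains a reentrant wedge.

Let $k\leq m$. In the core, $\{\xi=k\}$ is the graph $z=k+N\langle x'\rangle$. Start from $o_k$ at time $t_k$ and move radially along this graph, with $|\dot x'|=v/(N-1)$. For type (G), the speed of this path is at most $\sqrt5\,v$, while $G=g(k)=3v$ along it. For type (A), its image under $\Theta$ has speed $1/2$, while $G=1$. So Lemma \ref{L.spread}\ref{i.path} applies in both cases. It also applies to motion in the core in the direction $e_d$ with speed $1/2$.

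Let $x$ be a point of the core with $k:=\lfloor\xi(x)\rfloor\in[k_0,m]$. Using one path of each kind, we see that $x$ is wet at time $t_k+(N-1)|x'|/v+2$. Thus a point of the core is wet at time $t_m$ if
\[
\xi(x)\geq k_0\qquad\text{and}\qquad\xi(x)+(N-1)|x'|+2v\leq m.
\]
Since $\xi\leq z-N|x'|$ in the core, the second condition holds when $z\leq m-2v+|x'|$. Define
\[
a:=(0,m-2v),\qquad U:=\calB_w(a)\cap\{z<m-2v+|x_1|\}.
\]
The set $U$ lies in the core, and on it $\xi\geq m-2v-w-2Nw\geq k_0$. Hence $U$ is wet at all times $t\geq t_m$.

\medskip
\noindent{\bf Step 2.} We estimate the pressure near the edge of the wedge.

The function $\psi(x):=\Real\,(-z+ix_1)^{2/3}$ is harmonic and positive in $\{z<|x_1|\}$, and it vanishes on the boundary of this set. Since it is homogeneous of degree $2/3$,
\[
-\Delta\big(\psi(x)(w^2-|x|^2)\big)=\Big(2d+\frac83\Big)\psi(x)<(2d+3)w^{2/3}\qquad\text{for }x\in U-a.
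\]
Lemma \ref{L.ell}\ref{i.ellsup} therefore gives
\[
u(x,t)\geq\frac{\eps w^{-2/3}}{4d+6}\,\psi(x-a)\big(w^2-|x-a|^2\big)\qquad\text{for }x\in U,\ t\geq t_m.
\]
With $b:=a-2e_d$, we obtain
\[
u\geq c\,\eps w^{4/3}=cn\qquad\text{on }\clB_1(b)\times[t_m,\infty).
\]

\medskip
\noindent{\bf Step 3.} Apply Lemma \ref{L.spread}\ref{i.push} on $[t_m,t_m+1/v]$ with $P=cn$ and $\Lambda=N+2v+4$. Its hypothesis holds because $n\geq C_v$. Since $|o_{m+1}-b|=N+2v+3$, the point $o_{m+1}$ is wet at time $t_{m+1}$. This proves \eqref{ind}.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{T.scales}\ref{i.fast}]
By compactness, it is enough to prove the bound in a fixed neighborhood of each point $x$ with $\dist(x,\Omega_0)<Kt$. Choose $x_0\in\Omega_0$ and $t'<t$ with $|x-x_0|\leq Kt'$. Let $j$ be large, let $\eps=\eps_j^+$, and let $u$ be obtained from $(p_\eps)_\#$ by \eqref{defu}. By Lemma \ref{L.medium}\ref{i.nohigh}, the maps $\Theta^{\pm1}$ move the points of $\calB_{j/\eps}$ by at most $W_j$.

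Consider the network from Lemma \ref{L.medium}\ref{i.net}. The point $\Theta^{-1}(x_0/\eps)$ is wet at time $0$. By \eqref{rough}, a vertex $y_0$ nearest to $x_0/\eps$ is wet at time $C_v\ell_j$. Join $y_0$ to a vertex $y$ nearest to $x/\eps$ by a shortest lattice path. This path has at most $\sqrt d\,|y-y_0|/\ell_j$ edges. For large $j$, the tubes attached to these edges lie in $\calB_{j/\eps}$ and are therefore retained. By Proposition \ref{P.cross} and \eqref{rough}, each edge is crossed in time
\[
\ell_j/v+C_vW_j\leq2\ell_j/v.
\]
Since $v\geq2\sqrt d\,K$, the vertex $y$ is wet at time $t'/\eps+C_v\ell_j$.

Now $\eps\ell_j=1/n_j\to0$. Using \eqref{rough} once more, we find that $\calB_{\delta/\eps}(x/\eps)$ is wet at time $t/\eps$ for all large $j$, where $\delta:=c_v(t-t')$. By Lemma \ref{L.ell}\ref{i.ellsup},
\[
u(\cdot,t/\eps)\geq\frac{\eps}{5d}\Big(\frac{\delta^2}{\eps^2}-\Big|\cdot-\frac x\eps\Big|^2\Big)
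\]
in this ball. Hence $p_\eps(\cdot,t)\geq c\delta^2$ in $\calB_{\delta/2}(x)$ for all large $j$.
\end{proof}

\section{Slow propagation}\label{S.slow}

Throughout this section we fix $R,T>0$ and take $j$ large. We let $\eps=\eps_j^-$, and we let $u$ be the subsolution obtained from $p_\eps^\#$ by \eqref{defu}, where $p_\eps$ has initial set contained in $\calB_R$. We write $\Sigma$ for its support in $\R^d\times[0,T/\eps]$. By Lemma \ref{L.medium}\ref{i.nohigh},
\begin{equation}\label{init}
\Sigma(0)\subseteq\clB_{R/\eps+W_j}.
\end{equation}
By \eqref{scales} and \eqref{defeps}, every tube of size $n\leq n_j$ satisfies
\begin{equation}\label{small}
\eps W^2\leq1/n\qquad\text{and}\qquad W(w/W)^{14}=1/n.
\end{equation}
The first relation will make the source negligible in the core. The second will do the same for the ambient pressure.

We begin by showing that $u$ never reaches the larger tubes (Section \ref{ss.rough}). We then build the barrier (Section \ref{ss.barrier}), estimate the pressure at a point of contact (Section \ref{ss.shield}), and exclude such a point (Section \ref{ss.upper}).

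\subsection{A rough bound}\label{ss.rough}

\begin{lemma}[Confinement]\label{L.conf}
If $j$ is large enough, independently of the solution, then $\Sigma(t)\subseteq\calB_{W_{j+1}}$ for all $t\leq T/\eps$.
\end{lemma}

\begin{proof}
Let $\Lambda>0$, and suppose that the maximum of $|x|e^{-\Lambda\eps t}$ over $\Sigma$ exceeds $(R+1)/\eps$. By \eqref{init}, it is attained at a point $(x_0,t_0)$ with $t_0>0$. Put $r_0:=|x_0|>1/\eps$ and $r(t):=r_0e^{\Lambda\eps(t-t_0)}$. For $0<t\leq t_0$ we have $\Sigma(t)\subseteq\clB_{r(t)}$. Lemma \ref{L.ell}\ref{i.ellsub}, with $\phi=\eps(r_0^2-|x|^2)$, then gives $u\leq\eps r_0^2$.

Apply Lemma \ref{L.dry}\ref{i.touch} with $\nu=x_0/r_0$, $\rho=r_0$ and $b(t)=(r(t)+r_0)\nu$. We get
\[
\Lambda\eps r_0\leq C_v(\eps r_0+1)\leq2C_v\eps r_0.
\]
This is impossible for a suitable $\Lambda=\Lambda(d,v)$. Hence $|x|\leq(R+1)e^{\Lambda T}/\eps$ on $\Sigma$. The lemma follows because $W_{j+1}=n_j^{12}/\eps$.
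\end{proof}

\subsection{The delayed barrier}\label{ss.barrier}

Let $\mathcal F$ be the finite family of retained tubes that meet $\calB_{W_{j+1}}$. They all have level at most $j$. Fix a unit vector $e$ that is not orthogonal to any of their axes.

In the coordinates of a tube $\calT\in\mathcal F$, the linear function $e\cdot x$ takes the form $\beta+e'\cdot x'+\kappa z$, with $|e'|\leq1$ and $0<|\kappa|\leq1$. With $\zeta$ from Lemma \ref{L.zeta}, define on $\R^d$
\begin{equation}\label{deftau}
\tau_{\calT,e}:=\beta+W+\kappa\zeta+20|\kappa|\,(|x'|-6w)_+-50\,(\sd-W)_+.
\end{equation}
The sublevel sets of this function will be our barriers. They follow the level sets of $\zeta$ in the core, and they are narrow cones for $w\ll\sd\leq W$. The last term confines the delay to the tube.

Indeed, since $|\zeta-z|\leq4Nw$ and $|x'|\leq\sd$, we have
\[
W-4Nw-\sd-50(\sd-W)_+\leq\tau_{\calT,e}-e\cdot x\leq2W+21\sd-50(\sd-W)_+.
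\]
Consequently,
\begin{equation}\label{taub}
\tau_{\calT,e}-e\cdot x\quad
\begin{cases}
\leq23W&\text{everywhere},\\
>0&\text{if }\sd\leq6w,\\
<0&\text{if }\sd\geq2W.
\end{cases}
\end{equation}
The same construction applies to $-e$. We put
\[
\tau(x):=\max\Big\{|e\cdot x|,\ \max_{\calT\in\mathcal F}\tau_{\calT,e}(x),\ \max_{\calT\in\mathcal F}\tau_{\calT,-e}(x)\Big\}.
\]
This function is continuous, and $|e\cdot x|\leq\tau(x)\leq|e\cdot x|+23W_j$.

\begin{proposition}[Speed bound]\label{P.slow}
There is $C_1=C_1(d)$ such that
\[
1+\eps\tau(x)\leq(1+R+\eps\ell_j)\,e^{C_1\eps t}\qquad\text{for all }(x,t)\in\Sigma.
\]
\end{proposition}

We prove this by contradiction. Suppose that it fails for some $C_1>0$. Let $Y>1+R+\eps\ell_j$ be the maximum of $(1+\eps\tau(x))e^{-C_1\eps t}$ over $\Sigma$, attained at $(x_0,t_0)$. Define $y(t)$ by $1+\eps y(t)=Ye^{C_1\eps t}$, and set
\[
\bar y:=y(t_0),\qquad\sigma:=1+\eps\bar y\geq1.
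\]
Then
\begin{equation}\label{contact}
\Sigma(t)\subseteq\{\tau\leq y(t)\}\ \text{ for }t\leq t_0,\qquad\tau(x_0)=\bar y,\qquad\dot y(t_0)=C_1\sigma.
\end{equation}
By \eqref{init}, and since $\ell_j=n_jW_j$,
\begin{equation}\label{margin}
\tau\leq R/\eps+24W_j<y(0)-100W_j\qquad\text{on }\Sigma(0).
\end{equation}
In particular $t_0>0$. For $0<t\leq t_0$, the set $\Sigma(t)$ lies in the slab $\{|e\cdot x|\leq\bar y\}$. Lemma \ref{L.ell}\ref{i.ellsub}, with $\phi=\eps(\bar y^2-(e\cdot x)^2)$, gives
\begin{equation}\label{ambient}
u(x,t)\leq2\sigma\,(\bar y-|e\cdot x|)_+\qquad\text{for }0<t\leq t_0.
\end{equation}

\subsection{Shielding of the core}\label{ss.shield}

If the contact occurs in a tube, the narrow cone in the barrier improves \eqref{ambient} by a large power.

\begin{lemma}[Shielding]\label{L.shield}
Suppose that $\tau(x_0)=\tau_{\calT,e}(x_0)$ for a tube $\calT\in\mathcal F$ of size $n$. Let $r:=\max\{\sd(x_0),w\}$. Then $r<2W$, and
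\[
u\leq C\sigma W\Big(\frac rW\Big)^{14}+\frac{C_v\sigma}{n}\qquad\text{on }\clB_r(x_0)\times(0,t_0].
\]
In particular, on this set $u\leq C\sigma r$ always, and $u\leq C_v\sigma/n$ if $r\leq6w$.
\end{lemma}

\begin{proof}
Since $\tau_{\calT,e}(x_0)=\bar y\geq e\cdot x_0$, \eqref{taub} gives $\sd(x_0)<2W$ and $\bar y-e\cdot x_0\leq23W$. By \eqref{ambient},
\begin{equation}\label{crude}
u\leq50\sigma W\qquad\text{on }\clB_{2W}(x_0)\times(0,t_0].
\end{equation}
This proves the first estimate if $r\geq W/100$. Assume from now on that $r<W/100$.

Let $\iota$ be the sign of $\kappa$, and write $x_0=(x_0',z_0)$. By \eqref{deftau},
\begin{align*}
\bar y&\leq\beta+W+|\kappa|\,(\iota z_0+20r+4Nw),\\
\tau_{\calT,e}&\geq\beta+W+|\kappa|\,(\iota z+20|x'|-4Nw-120w)\qquad\text{on }\{\sd\leq W\}.
\end{align*}
Put $z_*:=z_0+\iota(20r+70Nw)$ and $a:=(0,z_*)$. Since $\kappa\neq0$ and $N\geq2$, it follows from \eqref{contact} that
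\[
\Sigma(t)\cap\{\sd\leq W\}\subseteq\mathcal K:=\{20|x'|\leq\iota(z_*-z)\}\qquad\text{for }t\leq t_0.
\]
Moreover, $|a-x_0|\leq21r+70Nw\leq W/4$. Therefore
\[
\clB_r(x_0)\subseteq\clB_{W/2}(a)\subseteq\{\sd\leq W\}\cap\calB_W(x_0).
\]

Consider the harmonic polynomial $\psi(x):=\Real\,(\iota(z_*-z)+ix_1)^{14}$. In the cone $\mathcal K$, the argument of $\iota(z_*-z)+ix_1$ is at most $1/20$ in absolute value. As $14/20<\pi/3$, we have
\[
c|x-a|^{14}\leq\tfrac12|z_*-z|^{14}\leq\psi(x)\leq|x-a|^{14}\qquad\text{in }\mathcal K.
\]
In view of \eqref{crude}, Lemma \ref{L.ell}\ref{i.ellsub} applies in $\calB_{W/2}(a)$ with
\[
\phi:=C\sigma W^{-13}\psi+\eps\big(W^2/4-|x-a|^2\big).
\]
On $\clB_r(x_0)\times(0,t_0]$ it yields
\[
u\leq C\sigma W\Big(\frac{r+Nw}{W}\Big)^{14}+\eps W^2.
\]
The first estimate now follows from \eqref{small}. The last two assertions follow from $1\leq r<2W$, $n\geq C_v$, and \eqref{small}.
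\end{proof}

\subsection{Proof of the upper bound}\label{ss.upper}

\begin{proof}[Proof of Proposition \ref{P.slow}]
We show that \eqref{contact} forces $C_1\leq C$, so that any larger dimensional constant $C_1$ works. After replacing $e$ by $-e$ if necessary, we have either $\tau(x_0)=e\cdot x_0$ or $\tau(x_0)=\tau_{\calT,e}(x_0)$ for some $\calT\in\mathcal F$.

\medskip
\noindent{\bf Case 1:} $\tau(x_0)=e\cdot x_0$.

By Lemma \ref{L.conf}, a retained tube containing $x_0$ belongs to $\mathcal F$. By \eqref{taub}, we have $\sd(x_0)>6w$ for any such tube. Hence $J(x_0)=I$ and $G(x_0)=1$.

The unit ball centered at $b(t):=x_0+(1+y(t)-\bar y)e$ lies in $\{e\cdot x>y(t)\}$, so it is dry at time $t$. By \eqref{ambient}, Lemma \ref{L.dry}\ref{i.touch} applies with $\nu=e$ and $P=C\sigma$. It gives $C_1\sigma\leq C\sigma$.

\medskip
\noindent{\bf Case 2:} $\tau(x_0)=\tau_{\calT,e}(x_0)$ and $\sd(x_0)\geq6w$.

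Let $\rho:=\sd(x_0)/4<W/2$. On $\clB_\rho(x_0)$ we have $4w<\sd<4W$. This ball lies in $\calT$, and so it meets no other retained tube. Thus $J=I$, $G=1$ and $\zeta=z$ on it. By \eqref{deftau}, $\tau_{\calT,e}$ is $71$-Lipschitz there, and hence
\[
\tau\geq\bar y-71\rho\qquad\text{on }\clB_\rho(x_0).
\]

Let $t_1$ be the least $t\geq0$ with $y(t)\geq\bar y-72\rho$. Then $t_1<t_0$, and $\clB_\rho(x_0)$ is dry at time $t_1$. This follows from \eqref{contact} if $t_1>0$, and from \eqref{margin} if $t_1=0$. On $[t_1,t_0]$ we have
\[
\dot y\geq C_1(\sigma-72\eps\rho)\geq C_1\sigma/2,
\]
so $t_0-t_1\leq144\rho/(C_1\sigma)$. By Lemma \ref{L.shield}, we may apply Lemma \ref{L.dry}\ref{i.shrink} with $P=C\sigma\rho$. Again we get $C_1\sigma\leq C\sigma$.

\medskip
\noindent{\bf Case 3:} $\tau(x_0)=\tau_{\calT,e}(x_0)$ and $\sd(x_0)<6w$.

By \eqref{deftau},
\[
\tau(x)\geq\bar y+\kappa\,(\zeta(x)-\zeta(x_0))\qquad\text{for }x\in\calB_1(x_0).
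\]
Let $q:=\kappa\nabla\zeta(x_0)$ and $\nu:=q/|q|$. By Lemma \ref{L.zeta}, there is $\rho=c_v<1/4$ such that
\[
\kappa\,(\zeta-\zeta(x_0))>0\ \text{ in }\calB_\rho(x_0+\rho\nu),\qquad|\kappa\nabla\zeta|\leq2|q|\ \text{ in }\calB_{4\rho}(x_0).
\]
The radius $\rho$ is independent of $\kappa$, since both conditions involve only the sign of $\kappa$. Put
\[
b(t):=x_0+\Big(\rho-\frac{C_1\sigma}{4|q|}(t_0-t)\Big)\nu.
\]
For $t\leq t_0$ close to $t_0$, we have in $\calB_\rho(b(t))$
\[
\tau>\bar y-\tfrac12C_1\sigma(t_0-t)\geq y(t).
\]
So this ball is dry at time $t$. By Lemma \ref{L.shield} and \eqref{small}, Lemma \ref{L.dry}\ref{i.touch} applies with $P/\rho+\eps\rho\leq C_v\sigma/n$. It gives
\[
\frac{C_1\sigma}{4|q|}\leq\frac{C_v\sigma}{n}+G(x_0)|J(x_0)\nu|.
\]
We multiply by $|q|$ and use $|\kappa|\leq1$ and \eqref{key}. The result is
\[
\frac{C_1\sigma}4\leq\frac{C_v\sigma}{n}+G(x_0)|J(x_0)\nabla\zeta(x_0)|\leq\sigma+C,
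\]
because $n\geq C_v$. Thus $C_1\leq C$ in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.scales}\ref{i.slow}]
Take $T=t$. Proposition \ref{P.slow} holds for a dense set of unit vectors $e$, and $\tau\geq|e\cdot x|$. Therefore
\[
1+\eps|x|\leq(1+R+\eps\ell_j)e^{C_1t}\qquad\text{for }x\in\Sigma(t/\eps).
\]
By Lemmas \ref{L.conf} and \ref{L.medium}\ref{i.nohigh}, $\Theta$ moves these points by at most $W_j$. Thus $p_\eps(\cdot,t)$ vanishes outside the closed ball of radius
\[
(1+R+\eps\ell_j)e^{C_1t}-1+\eps W_j.
\]
Since $\eps W_j\leq\eps\ell_j\to0$, the claim follows with $C_0:=2C_1$.
\end{proof}

\section{Non-homogenization and homogenization}\label{S.end}

It remains to combine the two bounds, and to treat the case $G\equiv0$.

\subsection{Failure of homogenization}

\begin{proof}[Proof of Theorem \ref{T.fail}]
Apply Theorem \ref{T.scales} with $K>C_0(1+R)e^{C_0T}$. Given $\Omega_0$, let $R_0:=\sup_{\Omega_0}|x|\leq R$. For $t\in(0,T]$ we have
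\[
(1+R_0)e^{C_0t}-1<R_0+Kt.
\]
Hence the open set
\[
\big\{x:\ \dist(x,\Omega_0)<Kt,\quad|x|>(1+R_0)e^{C_0t}-1\big\}
\]
is nonempty. Let $E$ be a closed ball inside it. Almost surely, for all large $j$, we have $p_{\eps_j^+}(\cdot,t)\geq c_E$ and $p_{\eps_j^-}(\cdot,t)=0$ on $E$. This is the first assertion. Since $c_E$ and the two sequences are deterministic, convergence in law is also impossible.
\end{proof}

\subsection{The case $G\equiv0$}\label{ss.G0}

Let $G\equiv0$, $A=aI$ and $\lambda:=a/B$. We write $a_\eps:=a(\cdot/\eps)$, and likewise for $\lambda$ and $F$. Then \eqref{main} is formally the conservation law
\[
\partial_t(\lambda_\eps\rho)-\nabla\cdot(a_\eps\nabla p)=F_\eps\rho
\]
for the density $\rho=\mathbf 1_{\{p>0\}}$. As in \cite{EJ,KM}, we pass to $U:=\int_0^tp\,ds$.

A \emph{weak solution} is a pair $(\rho,U)$, nondecreasing in $t$, with $\rho(0)=\mathbf 1_{\Omega_0}$ and with the following properties for each $t\geq0$. We have $\rho(t)\in L^1(\R^d;[0,1])$, $0\leq U(t)\in H^1(\R^d)$, $\rho(t)=1$ a.e.\ on $\{U(t)>0\}$, and
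\begin{equation}\label{weak}
\lambda_\eps\big(\rho(t)-\mathbf 1_{\Omega_0}\big)-\nabla\cdot(a_\eps\nabla U(t))=F_\eps\int_0^t\rho(s)\,ds.
\end{equation}
Weak solutions of the limit problem are defined in the same way, with coefficients $\bbE[\lambda]$, $\overline A$ and $\bbE[F]$. We do not discuss their relation to Definition \ref{D.visc}.

\begin{proof}[Proof of Proposition \ref{P.G0}]
We use two classical facts, which hold almost surely \cite[Chapter 7]{JKO}. First, $\lambda_\eps$ and $F_\eps$ converge weakly-$*$ to their means. Second, if $U_\eps\rightharpoonup U$ in $H^1_{\rm loc}$ and $\nabla\cdot(a_\eps\nabla U_\eps)$ is bounded in $L^\infty$, then $a_\eps\nabla U_\eps\rightharpoonup\overline A\nabla U$ in $L^2_{\rm loc}$.

Let $(\rho_\eps,U_\eps)$ be weak solutions. Integrating \eqref{weak} and using Gronwall's inequality, we bound $\|\rho_\eps(t)\|_{L^1}$, and hence $|\{U_\eps(t)>0\}|$, uniformly in $\eps$. By the energy estimate and the De Giorgi--Nash--Moser estimates, $U_\eps(t)$ is bounded in $H^1\cap C^\alpha$ for some $\alpha>0$. All the functions involved are monotone in $t$. Helly's theorem therefore gives a subsequence along which, for every $t$,
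\[
U_\eps(t)\to U(t)\ \text{ locally uniformly},\qquad\lambda_\eps\rho_\eps(t)\overset{*}{\rightharpoonup}\mu(t),\qquad F_\eps\rho_\eps(t)\overset{*}{\rightharpoonup}\pi(t).
\]
Here $0\leq\pi\leq\Lambda\mu$ with $\Lambda:=\sup F/\inf\lambda$, and
\[
\mu(t)-\bbE[\lambda]\mathbf 1_{\Omega_0}-\nabla\cdot(\overline A\nabla U(t))=\int_0^t\pi(s)\,ds.
\]
In particular, $U(t)\in H^2_{\rm loc}$.

Let $\Omega(t):=\Omega_0\cup\{U(t)>0\}$. On compact subsets of $\Omega(t)$, we have $\rho_\eps(t)=1$ for small $\eps$. On its complement, $U(s)=0$ for all $s\leq t$, and so $D^2U(s)=0$ a.e. There we obtain $\mu(s)\leq\Lambda\int_0^s\mu$ for $s\leq t$, which forces $\mu(t)=0$. Hence $\rho_\eps(t)\to\mathbf 1_{\Omega(t)}$ in $L^1_{\rm loc}$. It follows that $(\mathbf 1_\Omega,U)$ is a weak solution of the limit problem.

Finally, let $(\rho_1,U_1)$ and $(\rho_2,U_2)$ be weak solutions of the limit problem, and let $Z:=U_1(t)-U_2(t)$. Up to null sets, $\rho_1\geq\rho_2$ on $\{Z>0\}$, and $Z\geq0$ on $\{\rho_1>\rho_2\}$. Moreover, $\nabla\cdot(\overline A\nabla Z)$ vanishes a.e.\ on $\{Z=0\}$. Its integral over $\{Z>0\}$ is nonpositive, as one sees by testing with $\min\{Z_+/\delta,1\}$ and letting $\delta\to0$. Integrating the difference of the two equations over $\{Z>0\}\cup\{\rho_1>\rho_2\}$, we find
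\[
\bbE[\lambda]\int_{\R^d}(\rho_1-\rho_2)_+(t)\,dx\leq\bbE[F]\int_0^t\!\!\int_{\R^d}(\rho_1-\rho_2)_+\,dx\,ds.
\]
By Gronwall's inequality and symmetry, $\rho_1=\rho_2$, and then $U_1=U_2$. The limit is unique, so the whole family converges.
\end{proof}

\end{document}
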